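\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dom}{Dom}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\O{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\BB{\mathcal{B}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Sharp thresholds for quadratic obstructions]{Sharp regularity thresholds for the quadratic obstructions of the 1D bilinear Schr\"odinger equation}
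\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the small-time local controllability (STLC) of the bilinear Schr\"odinger equation on an interval, with Dirichlet conditions, when the linearization at the ground state misses a direction. Bournissou showed that the $n$-th quadratic drift rules out STLC with controls small in $H^{2n-3}$ if $n\geq2$, and in $W^{-1,\infty}$ if $n=1$.

Under weaker assumptions, we prove that smallness in $H^{-1}$ suffices for $n=1$, and that smallness in $W^{s,p}$ with $s-1/p\geq 2n-4$ suffices for $n\geq2$. At the endpoint $W^{2n-4,\infty}$ we need a boundary condition on the dipolar moment, which is automatic outside one degenerate configuration.

The threshold $2n-4$ is optimal for every $n\geq 2$: if a single direction is lost and an explicit cubic coefficient is nonzero, $W^{s,p}$-STLC holds if and only if $s-1/p<2n-4$. When a single direction is lost, we also show that these drifts are the only obstructions to STLC with smooth controls.
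\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the control system}
This paper concerns the system
\begin{equation}\label{S}
\left\{
\begin{array}{ll}
i\partial_t\psi=-\partial_x^2\psi-u(t)\mu(x)\psi, & (t,x)\in(0,T)\times(0,1),\\
\psi(t,0)=\psi(t,1)=0, & t\in(0,T).
\end{array}\right.
\end{equation}
The state $\psi(t)$ belongs to the unit sphere $\mathcal S$ of $L^2((0,1),\C)$. The control $u\in L^2(0,T)$ and the dipolar moment $\mu\in H^3(0,1)$ are real-valued.

\subsection{Functional setting}
We keep the notation of \cite{B23}. We write $\ps fg=\int_0^1f\overline g$, and $\|\cdot\|$ is the norm of $L^2(0,1)$ or of $L^2(0,T)$, according to the variable. Let $A=-\partial_x^2$ on $\dom A=H^2\cap H^1_0$, with eigenvalues $\lambda_j=(j\pi)^2$ and eigenvectors $\ph_j=\sqrt2\sin(j\pi\cdot)$, and let $H^s_{(0)}=\dom A^{s/2}$. The ground state is $\psi_1(t)=e^{-i\lambda_1t}\ph_1$, and $\psi$ always denotes the solution of \eqref{S} with $\psi(0)=\ph_1$.

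The primitives of the control are $u_0=u$ and $u_{l+1}(t)=\int_0^tu_l$. The spaces $W^{s,p}$, with $s\geq0$ and $1\leq p\leq\infty$, are the Sobolev--Slobodeckij spaces, and $B^s_{\infty,\infty}$ is the H\"older--Zygmund space. We use their standard embedding, extension and interpolation properties \cite{T83}.

\subsection{Hypotheses on the dipolar moment}
Fix $K\in\N^*$ and set
\begin{gather*}
\omega_j=\lambda_j-\lambda_1,\qquad \kappa=\omega_K,\qquad \nu_j=\omega_j(\omega_j-\kappa),\\
a_j=\ps{\mu\ph_1}{\ph_j},\qquad b_j=\ps{\mu\ph_K}{\ph_j},\qquad c_j=a_jb_j.
\end{gather*}
The quadratic coefficients of \cite{B23} and the cubic coefficient of \cite{B24} can be written
\[
A^l_K=\sum_{j\geq1}\Big(\omega_j-\frac\kappa2\Big)\nu_j^{l-1}c_j,
\qquad
C_K=-4\ps{\mu'^2\mu''\ph_1}{\ph_K}.
\]
For $n\in\N^*$ and an odd integer $m\geq3$, we consider three hypotheses.

\smallskip\noindent\textbf{(H1)$_K$} $a_K=0$.

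\smallskip\noindent\textbf{(H2)$_{K,n}$} $\sup_jj^{4n}|c_j|<\infty$, $A^l_K=0$ for $1\leq l<n$, and $A^n_K\neq0$.

\smallskip\noindent\textbf{(H3)$_{K,m}$} $\mu\in H^m(0,1)$, its odd derivatives of order at most $m-4$ vanish at $0$ and $1$, $a_K=0$, and $\inf_{j\neq K}j^m|a_j|>0$.

\smallskip
Hypothesis (H2)$_{K,n}$ is weaker than its namesake in \cite{B23}, which requires $\sum j^{4n}|c_j|<\infty$. Hypothesis (H3)$_{K,m}$ is the usual way to say that $\ph_K$ is the only direction lost by the linearized system \cite{B21,B24}. It serves only for the positive results.

Under the regularity and boundary conditions of (H3)$_{K,m}$, which are no restriction if $m=3$, integrating by parts $m$ times gives a constant $\gamma_m\neq0$ such that
\begin{equation}\label{asym}
\ps{\mu\ph_q}{\ph_j}=\frac{\gamma_mq}{j^m}\big(\mu^{(m-2)}(0)-(-1)^{j+q}\mu^{(m-2)}(1)\big)+o(j^{-m})\qquad(j\to\infty).
\end{equation}

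\begin{rem}\label{remH}
Formula \eqref{asym} has three consequences. First, $a_j$ and $b_j$ are always $\O(j^{-3})$. Second, (H2)$_{K,n}$ with $n\geq2$ forces $\mu'(0)=\mu'(1)=0$, unless $K$ is even and $|\mu'(0)|=|\mu'(1)|$. Third, under (H3)$_{K,m}$, $|c_j|$ is comparable to $j^{-2m}$ for large $j$, so the decay required in (H2)$_{K,n}$ amounts to $m\geq2n+1$.
\end{rem}

\subsection{Main results}
The following notion is the one of \cite{B23}.

\begin{defi}
Let $E=(E_T)_{T>0}$ be a family of normed spaces of real functions on $(0,T)$. System \eqref{S} is \emph{$E$-STLC} if there is $\sigma\in\N$ with the following property. For all $T,\eta>0$, every $\psi_f\in\mathcal S$ close enough to $\psi_1(T)$ in $H^\sigma_{(0)}$ equals $\psi(T)$ for some $u\in L^2\cap E_T$ with $\|u\|_{E_T}<\eta$.
\end{defi}

\begin{thm}\label{thmA}
Assume (H1)$_K$ and (H2)$_{K,n}$. System \eqref{S} is not $E$-STLC in each of the following cases:
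\begin{itemize}
\item[(a)] $n=1$ and $E=H^{-1}$, with the norm $\|u_1\|_{L^2}$;
\item[(b)] $n\geq2$ and $E=W^{s,p}$, with $s-\frac1p\geq2n-4$ and $(s,p)\neq(2n-4,\infty)$;
\item[(c)] $n\geq2$, $\mu'(0)=\mu'(1)=0$, and $E=W^{2n-4,\infty}$ or $E=B^{2n-4}_{\infty,\infty}$;
\item[(d)] $n\geq2$, $\mu'(0)=\mu'(1)=0$, $C_K=0$ and $E=H^{2n-4}$.
\end{itemize}
More precisely, there is $C>0$ such that, for each $\theta\in(0,1)$ and each small enough $T$, there is $\eta>0$ for which every $u\in L^2\cap E_T$ with $\|u\|_{E_T}\leq\eta$ satisfies
\begin{equation}\label{drift}
-\sign(A^n_K)\,\Im\ps{\psi(T)}{\ph_Ke^{-i\lambda_1T}}\geq\theta|A^n_K|\,\|u_n\|^2-C\|\psi(T)-\psi_1(T)\|^2.
\end{equation}
\end{thm}

Thus $H^{2n-3}$ in \cite[Theorem 1.3]{B23} can be replaced by $H^{2n-7/2}$, or by $C^{2n-4+\eps}$ for any $\eps>0$, with no additional hypothesis. For $n=2$, case (c) rules out STLC in its classical sense, with controls small in $L^\infty$. The next result shows that the threshold cannot be lowered.

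\begin{thm}\label{thmB}
Let $n\geq2$. Assume (H2)$_{K,n}$, (H3)$_{K,m}$ and $C_K\neq0$. For all $s\geq0$ and $1\leq p\leq\infty$,
\[
\text{system \eqref{S} is $W^{s,p}$-STLC}\quad\Longleftrightarrow\quad s-\frac1p<2n-4.
\]
\end{thm}

Together with case (d), this shows that, under (H2)$_{K,n}$ and (H3)$_{K,m}$ with $n\geq 2$, the system is $H^{2n-4}$-STLC exactly when $C_K\neq0$. Our last result covers the moments satisfying (H3)$_{K,m}$ to which Theorem \ref{thmA} does not apply.

\begin{thm}\label{thmC}
Assume (H3)$_{K,m}$. System \eqref{S} is $H^k$-STLC for every $k\in\N$ if and only if $A^l_K=0$ for all $1\leq l\leq\frac{m-1}2$.
\end{thm}

For $m=3$, the condition reads $\ps{\mu'^2\ph_1}{\ph_K}=0$. Appendix \ref{app} shows that the hypotheses of Theorem \ref{thmB} can be met for all $n\geq2$ and $K\geq2$, and that both alternatives of Theorem \ref{thmC} occur.

\begin{rem}
Three questions are not settled here.
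\begin{itemize}
\item The endpoint $W^{2n-4,\infty}$ remains open when $K$ is even and $|\mu'(0)|=|\mu'(1)|\neq0$. A boundary term then appears. We estimate it by an $L^4$ bound for trigonometric sums over the squares, and such a bound cannot hold without loss (see \cite{D26} for the exact loss).
\item For $n=1$, inequality \eqref{drift} forces $\|u_1\|$ to be bounded, so it fails under any smallness assumption that does not bound $\|u_1\|$. We do not decide whether STLC can then be recovered.
\item When $C_K=0$, we do not identify the exact threshold.
\end{itemize}
\end{rem}

Section \ref{toy} explains the exponent on a model, and Section \ref{prel} collects linear estimates. Sections \ref{exp}--\ref{cub} expand the solution along $\ph_K$. Theorem \ref{thmA} is proved in Section \ref{neg}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{pos}.

\subsection{State of the art}\mbox{}

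\step{Controllability by the linear test.} Beauchard and Laurent \cite{BL10} proved STLC when $|a_j|\geq cj^{-3}$ for all $j$, by means of a smoothing effect. Bournissou \cite{B21} extended this to faster decay and to control in projection, with estimates in several norms at once.

\step{Quadratic obstructions.} The first drift was found by Coron \cite{C06} and by Beauchard and Morancey \cite{BM14}. The higher ones are due to Bournissou \cite{B23}, whose general scheme we follow. Gherdaoui \cite{G25} extended them to several controls, still in $H^{2n-3}$ and $W^{-1,\infty}$. For ordinary differential equations, Beauchard and Marbach \cite{BM18} showed that the $n$-th drift rules out $W^{2n-3,\infty}$-STLC, and that this is optimal in general. Kawski \cite{K87} and Beauchard and Marbach \cite{BM22} showed that less regularity is needed when competing brackets are absent. Theorem \ref{thmA} is an instance of that principle.

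\step{Recovering the lost direction.} Bournissou \cite{B24} identified the competition between $\int u_3^2$ and $\int u_1^2u_2$, and proved $H^2_0$-STLC for $n=3$, $m=7$, $\mu\in H^{11}$ and $C_K\neq0$. Theorem \ref{thmB} uses the same cubic term, for every $n$ and up to the threshold.

For Neumann conditions, Beauchard, Marbach and Perrin \cite{BMP} proved that $L^2$-STLC with one lost direction is equivalent to the vanishing of the first quadratic coefficient. Theorem \ref{thmC} is a Dirichlet counterpart at every order, with smooth controls. Their controls oscillate far from the spectrum, whereas ours are resonant. The use of the Fourier transform for kernels that are too rough for integration by parts, as in Lemma \ref{theta}(i), also appears in \cite{BMP}.

\section{A finite-dimensional counterpart}\label{toy}
This section is a heuristic and is not used in the proofs. For $n\geq2$, consider
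\[
x_1'=u,\qquad x_l'=x_{l-1}\quad(2\leq l\leq n),\qquad x_{n+1}'=x_n^2+c\,x_1^3+c'x_1^2x_2.
\]
Take $u_n(t)=\eps g(t/\tau)$ with $\tau$ small. Relative to $\int u_n^2$, the term $\int u_1^3$ has size $\eps\tau^{3-3n}$, which is the size of $\|u^{(2n-3)}\|_{L^\infty}$. The term $\int u_1^2u_2$ has relative size $\eps\tau^{4-3n}$, which is the size of $\|u^{(2n-4)}\|_{L^\infty}$.

For \eqref{S}, the analogue of $c$ vanishes, because $[\mu,[\mu,A]]$ is a multiplication operator and so commutes with $\mu$. This suggests the exponent $2n-4$. The difficulty is to show that the nonlocal cubic terms, and all terms of higher order, do no worse than $\int u_1^2u_2$ when $\mu$ is only in $H^3$.

\section{Well-posedness and linear estimates}\label{prel}
From now on $T\leq1/2$. This is no loss for the positive results, since one may first wait with $u=0$. Until the end of Section \ref{neg}, constants are independent of $T$ and $u$ unless a subscript says otherwise.

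By \cite[Proposition 2]{BL10}, $\psi\in C^0([0,T],H^3_{(0)})$. Since multiplication by $\mu$ is bounded on $\dom A$, equation \eqref{S} can also be solved forward and backward from any datum in $\dom A$. Its flow is unitary on $L^2$. We set $L=A-\lambda_1$ and
\begin{gather*}
h_j[f](t)=\int_0^te^{-i\omega_j(t-s)}f(s)\,ds,\qquad \LL u=i\sum_ja_jh_j[u](T)\ph_j,\\
N(u)=e^{i\lambda_1T}\psi(T)-\ph_1-\LL u,\qquad D=\|\psi(T)-\psi_1(T)\|.
\end{gather*}
Thus $\LL u$ and $N(u)$ are the linear and nonlinear parts of the final state. The functions $e^{i\omega_jt}$ are orthogonal on $(0,2/\pi)$, so
\begin{equation}\label{bessel}
\sum_j|h_j[f](t)|^2\leq\|f\|^2\qquad(0\leq t\leq T).
\end{equation}

\begin{lem}\label{theta}
Let $(d_j)$ be finitely supported with $|d_j|\leq1$, and let $G=\sum d_jh_j[f]$. Then
\begin{itemize}
\item[(i)] $\|G\|\leq C\sqrt T\|f\|$;
\item[(ii)] $\|G\|_{L^4(0,T)}\leq C_{T,\gamma}\|f\|_{H^\gamma(0,T)}$ for $0<\gamma<1/4$.
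\end{itemize}
\end{lem}

\begin{proof}
For $\Lambda\geq1$ and $\xi\in\R$, at most $C\sqrt\Lambda$ indices satisfy $|\xi+\omega_j|\leq\Lambda$. A dyadic summation gives
\begin{equation}\label{count}
\sum_j(\Lambda+|\xi+\omega_j|)^{-b}\leq C_b\Lambda^{1/2-b}\qquad(b>1/2).
\end{equation}
Let $F=e^{-\Lambda t}f$, extended by zero. On $(0,T)$,
\begin{equation}\label{mult}
e^{-\Lambda t}G(t)=\frac1{2\pi}\int_\R e^{i\xi t}\widehat F(\xi)\sum_j\frac{d_j}{\Lambda+i(\xi+\omega_j)}\,d\xi.
\end{equation}
Plancherel's theorem and \eqref{count}, with $\Lambda=1/T$ and $b=1$, give (i).

An integer $M$ has $\O(M^{2\gamma})$ representations as $j^2+k^2$, and $j^2+k^2\leq2j^2k^2$. Applying Parseval's identity to the square of the sum, and then the Cauchy--Schwarz inequality, we obtain
\[
\Big\|\sum e_je^{-i\omega_jt}\Big\|_{L^4(0,T)}^2\leq C_\gamma\sum j^{4\gamma}|e_j|^2.
\]
Take $\Lambda=1$ in \eqref{mult} and substitute $\xi=\sigma-\omega_j$ in the $j$-th term. Fix $b\in(\frac12+2\gamma,1)$ and write $\langle\sigma\rangle=(1+\sigma^2)^{1/2}$. The Minkowski and Cauchy--Schwarz inequalities give
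\[
\|G\|_{L^4}^2\leq C_\gamma\bigg(\int\Big(\sum_jj^{4\gamma}|\widehat F(\sigma-\omega_j)|^2\Big)^{1/2}\frac{d\sigma}{\langle\sigma\rangle}\bigg)^2
\leq C_\gamma\int|\widehat F(\xi)|^2\sum_j\frac{j^{4\gamma}}{\langle\xi+\omega_j\rangle^{b}}\,d\xi.
\]
Since $j^2\leq C\langle\xi\rangle\langle\xi+\omega_j\rangle$, the last sum is at most $C_\gamma\langle\xi\rangle^{2\gamma}$ by \eqref{count}. Extension by zero is bounded on $H^\gamma$, and (ii) follows.
\end{proof}

\section{Error estimates on the expansion of the solution}\label{exp}
We assume (H1)$_K$ and write $\alpha=u_1(T)$.

\subsection{The auxiliary system and its adjoint}
As in \cite{C06,BM14,B23}, let $y(t)=e^{i\lambda_1t}e^{-iu_1(t)\mu}\psi(t)$. With $B=2\mu'\partial_x+\mu''$ and $V=\mu'^2$, it satisfies
\begin{equation}\label{aux}
\partial_ty=(-iL+P(t))y,\qquad P(t)=-u_1(t)B-iu_1(t)^2V,
\end{equation}
and $y(0)=\ph_1$. The operator $B$ is skew-symmetric on $H^1_0$ and equals $\mu A-A\mu$ on $\dom A$. Hence
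\begin{equation}\label{Bcoef}
\ps{B\ph_1}{\ph_j}=-\omega_ja_j,\qquad\ps{B\ph_K}{\ph_j}=(\kappa-\omega_j)b_j.
\end{equation}
Since $B\mu-\mu B=2V$, it follows that
\begin{equation}\label{A1}
A^1_K=-\tfrac12\big(\ps{B\ph_1}{\mu\ph_K}+\ps{B\ph_K}{\mu\ph_1}\big)=\ps{V\ph_1}{\ph_K}.
\end{equation}

Let $\tilde y$ be the solution of \eqref{aux} with $\tilde y(T)=\ph_K$. Expanding both $y$ and $\tilde y$ to first order will give a remainder of order four. Set $\chi(t)=e^{-i\kappa(t-T)}\ph_K$ and
\[
w(t)=-\int_0^te^{-iL(t-s)}u_1(s)B\ph_1\,ds,\qquad z(t)=\int_t^Te^{-iL(t-s)}u_1(s)B\chi(s)\,ds.
\]
Since $u_1\in H^1(0,T)$, the functions $y,\tilde y,w,z$ belong to $C^0([0,T],\dom A)\cap C^1([0,T],L^2)$. By \eqref{Bcoef}, with $\check u(s)=e^{-i\kappa s}u_1(T-s)$,
\begin{equation}\label{wz}
w(t)=\sum_j\omega_ja_jh_j[u_1](t)\ph_j,\qquad\overline{z(T-t)}=\sum_j(\kappa-\omega_j)b_jh_j[\check u](t)\ph_j.
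\end{equation}
As $a_j$ and $b_j$ are $\O(j^{-3})$, \eqref{bessel} yields
\begin{equation}\label{wzH1}
\|w(t)\|_{H^1}+\|z(t)\|_{H^1}\leq C\|u_1\|.
\end{equation}
The quadratic and cubic terms of the expansion are
\begin{align*}
Q&=-\int_0^Tu_1\ps{Bw}\chi\,dt-i\int_0^Tu_1^2\ps{V\ph_1}\chi\,dt,\\
\CC&=-\int_0^Tu_1\ps{Bw}z\,dt-i\int_0^Tu_1^2\big(\ps{Vw}\chi+\ps{V\ph_1}z\big)dt.
\end{align*}

\begin{prop}\label{quartic}
If $\|u_1\|\leq1$, then $\|y(T)-\ph_1\|\leq C\|u_1\|$, $\|N(u)\|\leq C(\alpha^2+\|u_1\|^2)$, and
\[
\ps{y(T)-\ph_1}{\ph_K}=Q+\CC+\O(\|u_1\|^4).
\]
\end{prop}

\begin{proof}
Let $r=y-\ph_1-w$ and $\tilde r=\tilde y-\chi-z$. Then $r(0)=\tilde r(T)=0$ and
\begin{align}
\partial_tr&=(-iL+P)r+F,& F&=-u_1Bw-iu_1^2V(\ph_1+w),\label{eqr}\\
\partial_t\tilde r&=(-iL+P)\tilde r+\tilde F,&\tilde F&=-u_1Bz-iu_1^2V(\chi+z).\notag
\end{align}
By \eqref{wzH1}, $F$ and $\tilde F$ are $\O(\|u_1\|^2)$ in $L^1((0,T),L^2)$. Since $-iL+P$ is skew-symmetric, $r$ and $\tilde r$ are $\O(\|u_1\|^2)$ in $L^\infty((0,T),L^2)$. This gives the first estimate.

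An integration by parts gives $\LL u=i\alpha\mu\ph_1+w(T)$. Hence
\begin{equation}\label{Ndec}
N(u)=(e^{i\alpha\mu}-1-i\alpha\mu)\ph_1+(e^{i\alpha\mu}-1)w(T)+e^{i\alpha\mu}r(T),
\end{equation}
which gives the second estimate.

Finally, $\ps{w(T)}{\ph_K}=0$ by (H1)$_K$, and $\frac d{dt}\ps r{\tilde y}=\ps F{\tilde y}$. Therefore
\[
\ps{y(T)-\ph_1}{\ph_K}=\int_0^T\ps F{\chi+z}\,dt+\int_0^T\ps F{\tilde r}\,dt=Q+\CC-i\int_0^Tu_1^2\ps{Vw}z\,dt+\int_0^T\ps F{\tilde r}\,dt.
\]
The last two terms are $\O(\|u_1\|^4)$.
\end{proof}

\subsection{The final values of the primitives}
Let $\beta=\sum_{l=1}^n|u_l(T)|$. The Vandermonde argument below comes from \cite{B23}. The additional point is that $u_1(T)$ is not assumed to be small.

\begin{prop}\label{beta}
Assume (H2)$_{K,n}$. There is $\delta_0\in(0,1)$ such that, if $\|u_1\|\leq\delta_0$ and $D\leq\delta_0$, then
\[
\beta\leq C\big(D+\|u_1\|^2+\sqrt T\|u_n\|\big).
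\]
\end{prop}

\begin{proof}
At least $n$ of the $c_j$ are nonzero. Otherwise, some monic polynomial of degree $n-1$ would vanish at every $\nu_j$ with $c_j\neq0$, and $A^n_K$ would be a linear combination of $A^1_K,\dots,A^{n-1}_K$. In particular $\mu$ is not constant.

The function $x\mapsto\|(e^{ix\mu}-1)\ph_1\|$ is continuous, positive for $x\neq0$, and equivalent to $|x|\,\|\mu\ph_1\|$ at $0$. It is bounded below at infinity, by the Riemann--Lebesgue lemma on an interval where $\mu'\neq0$. So it is at least $c\min(|x|,1)$ for some $c>0$. Its value at $\alpha$ is at most $D+\|y(T)-\ph_1\|$. For small $\delta_0$, we conclude that $|\alpha|\leq C(D+\|u_1\|)$.

Proposition \ref{quartic} now gives $\|\LL u\|\leq D+\|N(u)\|\leq C(D+\|u_1\|^2)$. For $n$ fixed indices $j$ with $a_j\neq0$, we deduce that
\[
\sum_{l=1}^n(-i\omega_j)^{l-1}u_l(T)=h_j[u](T)-(-i\omega_j)^nh_j[u_n](T)=\O\big(D+\|u_1\|^2+\sqrt T\|u_n\|\big).
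\]
The matrix of this linear system is an invertible Vandermonde matrix.
\end{proof}

\section{Coercivity of the quadratic term}\label{quad}
For a real function $f$, set
\[
M(f)=\int_0^Tf^2e^{i\kappa(t-T)}dt,\qquad I_j(f)=\int_0^Tf\,h_j[f]\,e^{i\kappa(t-T)}dt.
\]
If $f\in H^1(0,T)$ and $f(0)=0$, then $h_j[f']=h_j[f]'=f-i\omega_jh_j[f]$. Integrating by parts, we get
\begin{equation}\label{rec}
I_j(f')=i\Big(\omega_j-\frac\kappa2\Big)M(f)+\nu_jI_j(f)+\frac12f(T)^2-i\omega_jf(T)h_j[f](T).
\end{equation}

\begin{prop}\label{master}
Assume (H1)$_K$ and (H2)$_{K,n}$. If $\|u_1\|\leq\delta_0$ and $D\leq\delta_0$, then
\[
\ps{e^{i\lambda_1T}\psi(T)-\ph_1}{\ph_K}=-iA^n_K\|u_n\|^2+\CC+\O\big(\sqrt T\|u_n\|^2+\|u_1\|^4+D^2\big).
\]
\end{prop}

\begin{proof}
By \eqref{Bcoef}, \eqref{A1} and \eqref{wz},
\[
Q=-iA^1_KM(u_1)-\sum_j\nu_jc_jI_j(u_1).
\]
For $l=1,\dots,n-1$ in turn, apply \eqref{rec} with $f=u_{l+1}$ to the partial sums of $\sum\nu_j^lc_jI_j(u_l)$. Integrations by parts give
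\[
|h_j[u_{l+1}](T)|\leq Cj^{2(n-l-1)}\big(\beta+\sqrt T\|u_n\|\big).
\]
So the last two terms of \eqref{rec}, multiplied by $\nu_j^lc_j$, are bounded by $Cj^{2l-2n}\beta(\beta+\sqrt T\|u_n\|)$. This is summable in $j$. Since $A^l_K=0$ for $l<n$, we obtain
\[
Q=-iA^n_KM(u_n)-\sum_j\nu_j^nc_jI_j(u_n)+\O\big(\beta^2+T\|u_n\|^2\big).
\]
The sequence $(\nu_j^nc_j)$ is bounded, so the series is $\O(\sqrt T\|u_n\|^2)$ by Lemma \ref{theta}(i). Moreover, $M(u_n)=(1+\O(T))\|u_n\|^2$.

It remains to pass from $y(T)$ to $e^{i\lambda_1T}\psi(T)=e^{i\alpha\mu}y(T)$. Since $a_K=0$ and $\|y(T)-\ph_1\|\leq D+C|\alpha|$,
\[
\ps{(e^{i\alpha\mu}-1)y(T)}{\ph_K}=i\alpha\ps{\mu(y(T)-\ph_1)}{\ph_K}+\O(\alpha^2)=\O(\beta^2+D^2).
\]
Propositions \ref{quartic} and \ref{beta} conclude the proof.
\end{proof}

\section{Study of the cubic term}\label{cub}
By \eqref{wzH1}, $|\CC|\leq C\|u_1\|^3$. One integration by parts in time gives a much better description. It involves the boundary term
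\[
\BB=-2i\int_0^Tu_2(t)\Big[\mu'\,\partial_xw(t)\,\overline{\partial_xz(t)}\Big]_{x=0}^{x=1}dt.
\]

\begin{prop}\label{cubic}
We have
\[
\CC=iC_K\int_0^Tu_1^2u_2e^{i\kappa(t-T)}dt+\BB+\O\big(\|u_1\|^2(\|u_2\|+|u_2(T)|)\big).
\]
If $\mu'(0)=\mu'(1)=0$, then $\BB=0$. In all cases, $|\BB|\leq C_{T,\gamma}\|u_2\|\,\|u_1\|^2_{H^\gamma}$ for $0<\gamma<1/4$.
\end{prop}

\begin{proof}
\emph{First integral of $\CC$.} Since $w(0)=z(T)=0$, it equals $\int_0^Tu_2\frac d{dt}\ps{Bw}z\,dt$. The skew-symmetry of $B$ and the equations of $w$ and $z$ give
\begin{align*}
\frac d{dt}\ps{Bw}z&=-\ps{\partial_tw}{Bz}+\ps{Bw}{\partial_tz}\\
&=i\big(\ps{Aw}{Bz}+\ps{Bw}{Az}\big)+u_1\big(\ps{B\ph_1}{Bz}-\ps{Bw}{B\chi}\big).
\end{align*}
For $f,g\in\dom A$, integration by parts in $x$ gives
\[
\ps{Af}{Bg}+\ps{Bf}{Ag}=-2\big[\mu'f'\overline g'\big]_0^1+4\int_0^1\mu''f'\overline g'+\int_0^1\mu'''(f\overline g)'.
\]
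The two integrals are $\O(\|f\|_{H^1}\|g\|_{H^1})$. By \eqref{wzH1}, the first integral of $\CC$ is therefore $\BB+\O(\|u_2\|\,\|u_1\|^2)$.

\step{Second integral of $\CC$.} The functions $V\ph_1$ and $V\ph_K$ belong to $\dom A$. We may thus integrate by parts in $s$ in the definitions of $w$ and $z$, and we find
\begin{align*}
\ps{w(t)}{V\chi(t)}&=-u_2(t)\ps{B\ph_1}{V\chi(t)}+\O(\|u_2\|),\\
\ps{V\ph_1}{z(t)}&=-u_2(t)\ps{V\ph_1}{B\chi(t)}+\O(\|u_2\|+|u_2(T)|).
\end{align*}
Since $VB-BV=-4\mu'^2\mu''$, the two leading terms add up to $-C_Ku_2(t)e^{i\kappa(t-T)}$. This proves the expansion.

\step{Boundary term.} The series \eqref{wz} converge in $H^2(0,1)$, so they can be differentiated termwise at $x=0$ and $x=1$. The traces of $\partial_xw(t)$ and $\overline{\partial_xz(T-t)}$ thus have the form $\sum d_jh_j[f](t)$, with $(d_j)$ bounded and $f=u_1$ or $f=\check u$. Lemma \ref{theta}(ii), Fatou's lemma and H\"older's inequality give the bound.
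\end{proof}

For $n\geq2$, we have $|u_2(T)|\,\|u_1\|^2\leq\beta^2+\|u_1\|^4$. Propositions \ref{beta}, \ref{master} and \ref{cubic} then give the formula on which both Theorems \ref{thmA} and \ref{thmB} rest.

\begin{cor}\label{main}
Assume (H1)$_K$ and (H2)$_{K,n}$ with $n\geq2$. If $\|u_1\|\leq\delta_0$ and $D\leq\delta_0$, then
\begin{multline*}
\ps{e^{i\lambda_1T}\psi(T)-\ph_1}{\ph_K}=-iA^n_K\|u_n\|^2+iC_K\int_0^Tu_1^2u_2e^{i\kappa(t-T)}dt+\BB\\
+\O\big(\sqrt T\|u_n\|^2+\|u_1\|^2\|u_2\|+\|u_1\|^4+D^2\big).
\end{multline*}
\end{cor}

\section{Proof of the obstructions}\label{neg}
The next lemma is proved with Hedberg's maximal function argument \cite{H72}.

\begin{lem}\label{interp}
Let $n\geq2$ and $\gamma\geq0$, and write $|u|_n$ for the norm of $u$ in $B^{2n-4}_{\infty,\infty}(0,T)$. Then
\begin{align}
\int_0^Tu_1^2|u_2|+\|u_1\|^2\|u_2\|&\leq C_T|u|_n\|u_n\|^2,&\|u_1\|^2&\leq C_T|u|_n\|u_n\|,\label{i1}\\
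\|u_1\|_{H^\gamma}^2\|u_2\|&\leq C_{T,\gamma}\|u\|_{H^{2n-4+2\gamma}}\|u_n\|^2,&\|u_1\|^2&\leq C_T\|u\|_{H^{2n-4}}\|u_n\|.\label{i2}
\end{align}
\end{lem}

\begin{proof}
Let $\sigma=3n-4$, so that $2(n-1)+(n-2)=\sigma$ and $2(n-1)\leq\sigma$. By a higher-order reflection, extend $u_n$ to a function $f$ on $\R$ with $\|f\|_{L^2}\leq C_T\|u_n\|$ and $Z:=\|f\|_{B^\sigma_{\infty,\infty}}\leq C_T|u|_n$. Let $f^*$ be its Hardy--Littlewood maximal function.

The $q$-th Littlewood--Paley block of $f^{(l)}$ is bounded pointwise by $C2^{ql}\min(f^*,2^{-q\sigma}Z)$. Summing over $q$ gives, for $0<l<\sigma$,
\[
|f^{(l)}|\leq C(f^*)^{1-l/\sigma}Z^{l/\sigma}.
\]
This also holds for $l=0$. Taking $l=n-1$ and $l=n-2$, we get $u_1^2|u_2|\leq CZ(f^*)^2$ on $(0,T)$. The maximal theorem then bounds the integral in \eqref{i1}.

H\"older's inequality also gives $\|f^{(l)}\|_{L^2(0,T)}\leq C_T\|u_n\|^{1-l/\sigma}Z^{l/\sigma}$. Together with $\|u_n\|\leq C_TZ$, this yields the rest of \eqref{i1}. The estimates \eqref{i2} follow from the same count of derivatives, by interpolating $u_n$ between $L^2$ and $H^{\sigma+2\gamma}$, or between $L^2$ and $H^\sigma$.
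\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\eta\leq1$ so small that $\|u_1\|\leq\delta_0$ and $|A^n_K|\,\|u_n\|^2\leq1$. If $D>\delta_0$, then \eqref{drift} holds as soon as $C\geq2\delta_0^{-2}$. If $D\leq\delta_0$, we claim that
\begin{equation}\label{concl}
\big|\ps{e^{i\lambda_1T}\psi(T)-\ph_1}{\ph_K}+iA^n_K\|u_n\|^2\big|\leq\big(C\sqrt T+C_{T,E}\,\eta\big)\|u_n\|^2+CD^2.
\end{equation}
\begin{itemize}
\item In case (a), use Proposition \ref{master} and $|\CC|\leq C\|u_1\|^3$.
\item In case (b), $W^{s,p}(0,T)$ embeds in $B^{2n-4}_{\infty,\infty}$ and in $H^{2n-4+2\gamma}$ for some $\gamma\in(0,1/4)$. Use Corollary \ref{main}, with Proposition \ref{cubic} and \eqref{i2} for $\BB$, and \eqref{i1} for the other terms.
\item In case (c), $\BB=0$ and $W^{2n-4,\infty}\subset B^{2n-4}_{\infty,\infty}$, so Corollary \ref{main} and \eqref{i1} suffice.
\item In case (d), $\BB=0$ and $C_K=0$, so Corollary \ref{main} and \eqref{i2} with $\gamma=0$ suffice.
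\end{itemize}
Take imaginary parts in \eqref{concl}. Choosing first $T$ and then $\eta$ small enough, we obtain \eqref{drift}.

As in \cite{B23}, consider the targets $(\sqrt{1-\delta^2}\ph_1+i\sign(A^n_K)\delta\ph_K)e^{-i\lambda_1T}$ with $\delta>0$. They tend to $\psi_1(T)$ in every $H^\sigma_{(0)}$ as $\delta\to0$. If one of them were reached, \eqref{drift} would give $\delta\leq2C\delta^2$, which is false for small $\delta$.
\end{proof}

\section{Proof of the controllability results}\label{pos}
The ``only if'' parts of Theorems \ref{thmB} and \ref{thmC} follow from Theorem \ref{thmA} and Remark \ref{remH}. For the converses we have $A^1_K=0$, so $K\geq2$ by \eqref{A1}.

In this section we assume (H3)$_{K,m}$, we fix $T\leq1/2$ and an integer $k\geq1$, and constants may depend on $T$ and $k$. Controls belong to $H^k(\R)$ and have compact support in $(0,T)$, and their $H^r$ norms are taken on $\R$. By duality,
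\begin{equation}\label{dual}
|u_1(T)|+\|u_1\|\leq C\|u\|_{H^{-1}},\qquad\|u_2\|\leq C\|u\|_{H^{-2}}.
\end{equation}
We write $X^r=H^{m+2r}_{(0)}$. Let $\Pi$ be the real-orthogonal projection onto
\[
Y=\{f\in L^2(0,1):\ \ps f{\ph_K}=0,\ \Re\ps f{\ph_1}=0\}.
\]
Note that $\LL$ takes its values in $Y$.

\subsection{Reduction to a motion along the lost direction}
By Leibniz's formula, multiplication by $\mu$ is bounded on $H^{m-1}_{(0)}$. By interpolation, it is bounded on $H^r_{(0)}$ for $0\leq r\leq m-1$. Define
\[
\mathcal Df(t)=i\int_0^te^{-iL(t-s)}\mu f(s)\,ds.
\]
We use the smoothing effect of \cite{BL10}, in the form given in \cite[Section 2.1]{B21}. The operator $\mathcal D$ is bounded from $L^2((0,T),X^0)$ to $C^0([0,T],X^0)$. If $f\in H^k_0((0,T),X^0)$, then $\mathcal Df\in C^k([0,T],X^0)$ and $(\mathcal Df)^{(r)}=\mathcal D(f^{(r)})$ for $r\leq k$.

\begin{lem}\label{tame}
There is $c_0>0$ such that, on the set $\|u\|\leq c_0$, the map $N$ is continuous from $L^2$ to $X^0$ and satisfies
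\[
\|N(u)\|_{X^k}\leq C\|u\|\,\|u\|_{H^k},\qquad\ps{N(u)}{\ph_K}=\mathfrak q(u)+\O(\|u\|^3),
\]
where $\mathfrak q(u)=-\sum c_jI_j(u)$. If $m\geq5$, then also $\|N(u)\|_{X^{-2}}\leq C\|u\|_{H^{-1}}^2$.
\end{lem}

\begin{proof}
Let $Z_0=\ph_1$ and $Z_{l+1}=\mathcal D(uZ_l)$. We have $\|u^{(i)}\|\,\|u^{(r-i)}\|\leq\|u\|\,\|u^{(r)}\|$ for $0\leq i\leq r$. Leibniz's formula and an induction on $l\geq1$ therefore give
\[
\sup_t\|Z_l^{(r)}(t)\|_{X^0}\leq C^l\,l^r\|u\|^{l-1}\|u^{(r)}\|\qquad(0\leq r\leq k).
\]
For small $\|u\|$, it follows that $e^{i\lambda_1t}\psi=\sum_{l\geq0}Z_l$ and $N(u)=\sum_{l\geq2}Z_l(T)$, with uniform convergence in $X^0$. Since $\ps{Z_2(T)}{\ph_K}=\mathfrak q(u)$, this gives the continuity and the expansion. Near $t=T$ the control vanishes, so $(-iL)^kZ_l(T)=Z_l^{(k)}(T)$. Summing over $l\geq2$ gives the bound in $X^k$.

Let $m\geq5$. By \eqref{asym}, \eqref{wz} and \eqref{bessel}, $\|w(t)\|_{X^{-1}}\leq C\|u_1\|$. The operators $B=\mu A-A\mu$ and $V=\frac12(B\mu-\mu B)$ are bounded from $X^{-1}$ to $X^{-2}$. Hence the source $F$ in \eqref{eqr} is $\O(\|u_1\|^2)$ in $L^1((0,T),X^{-2})$.

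Multiplication by $\mu$ is bounded on $X^{-2}$, and $\|u\|_{L^1}\leq c_0$. So the flow of \eqref{S}, the operators $e^{\pm iu_1(t)\mu}$, and therefore the flow of \eqref{aux}, are uniformly bounded on $X^{-2}$. Duhamel's formula gives $\|r(T)\|_{X^{-2}}\leq C\|u_1\|^2$. We conclude with \eqref{Ndec} and \eqref{dual}.
\end{proof}

Right inverses with simultaneous estimates were built in \cite{B21}. We give a short proof of the version that we need.

\begin{lem}\label{inverse}
There is an $\R$-linear map $R$ on $Y\cap X^0$, whose values are real functions supported in a fixed compact subset of $(0,T)$, such that $\LL Rf=f$. It satisfies $\|Rf\|_{H^r}\leq C_r\|f\|_{X^r}$ for all integers $r\geq-m/2$.
\end{lem}

\begin{proof}
Let $\Omega=\{\pm\omega_j:j\geq1\}$, and let $\ell^2_r$ be the space $\ell^2(\Omega)$ with weight $\langle\xi\rangle^r$. Given $f$, set $d_{\omega_j}=e^{i\omega_jT}\ps f{\ph_j}/(ia_j)$ for $j\neq K$, $d_\kappa=0$, and $d_{-\xi}=\overline{d_\xi}$. This is consistent because $d_0$ is real, and $\|d\|_{\ell^2_r}\leq C_r\|f\|_{X^r}$. It suffices to solve $\int ue^{i\xi t}dt=d_\xi$ for all $\xi\in\Omega$.

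Fix $\vartheta\in C_c^\infty(0,T)$ with $\vartheta\geq0$ and $\int\vartheta=1$. Let $\mathcal G$ be the matrix with entries $\int\vartheta e^{i(\xi-\xi')t}dt$. Distinct elements of $\Omega$ satisfy $|\xi-\xi'|\geq c(\langle\xi\rangle+\langle\xi'\rangle)^{1/2}$. Hence $\mathcal G-\mathrm{Id}$ is compact from any $\ell^2_r$ to any $\ell^2_{r'}$.

If $\mathcal Ge=0$, then $e$ decays rapidly and $\int\vartheta|\sum e_\xi e^{-i\xi t}|^2dt=0$. The gaps of $\Omega$ tend to infinity, so the Ingham--Haraux inequality $\sum|e_\xi|^2\leq C_I\int_I|\sum e_\xi e^{-i\xi t}|^2dt$ holds on every interval $I$ \cite{H89}. Thus $e=0$, and $\mathcal G$ is invertible on every $\ell^2_r$ by the Fredholm alternative.

With $e=\mathcal G^{-1}d$, the function $Rf=\vartheta\,\Re\sum e_\xi e^{-i\xi t}$ solves the moment problem. The sum is a Fourier series of period $2/\pi$, so $\|Rf\|_{H^r}\leq C_r\|e\|_{\ell^2_r}$.
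\end{proof}

\begin{prop}\label{fixed}
Let $\|\cdot\|_*$ be an equivalent norm on $X^k$ for which $\Pi$ has norm at most $1$. Let $\rho>0$ and $\zeta_0\in\C\setminus\{0\}$. Let $(v^\zeta)_{\zeta\in\C,\,|\zeta|\leq1}$ be a family of controls, continuous in $L^2$, with $\LL v^\zeta=0$. Assume that, whenever $|\zeta|\leq1$, $f\in Y$ and $\|f\|_*\leq\rho$, the control $u=v^\zeta+Rf$ satisfies
\[
\|u\|\leq c_0,\qquad D<1,\qquad\|N(u)\|_*\leq\frac\rho2,\qquad|\ps{N(u)}{\ph_K}-\zeta_0\zeta|\leq\frac{|\zeta_0|}2.
\]
Then every $\psi_f\in\mathcal S$ close enough to $\psi_1(T)$ in $X^k$ is reached by one of these controls.
\end{prop}

\begin{proof}
Let $g=e^{i\lambda_1T}\psi_f-\ph_1$ satisfy $\|g\|_*\leq\rho/2$, $|\ps g{\ph_K}|\leq|\zeta_0|/2$ and $\|g\|<1$. The pairs $(f,\zeta)$ of the statement form a compact convex subset of $X^0\times\C$. The continuous map
\[
(f,\zeta)\longmapsto\Big(\Pi(g-N(u)),\ \zeta+\zeta_0^{-1}\ps{g-N(u)}{\ph_K}\Big)
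\]
sends this set into itself, so it has a fixed point by Schauder's theorem. Since $\LL u=f$, the corresponding vectors $e^{i\lambda_1T}\psi(T)$ and $e^{i\lambda_1T}\psi_f$ differ by a real multiple of $\ph_1$. Both have norm $1$, and their components along $\ph_1$ have positive real part. They are therefore equal.
\end{proof}

\subsection{Motion by the cubic term}
We need concentrated controls that the linearized system does not see. They exist because the squares are sparse modulo suitable integers.

\begin{lem}\label{comb}
There are finitely many distinct times $t_r\in(0,T/4)$ and real numbers $\alpha_r$ such that $\sum_r\alpha_re^{i\omega_jt_r}=0$ for all $j\geq1$, and $\Gamma:=\sum_r\alpha_r^3e^{i\kappa t_r}\neq0$.
\end{lem}

\begin{proof}
Let $q$ be the product of the first $\iota$ odd primes. By the Chinese remainder theorem, there are at most $(2/3)^\iota q$ squares modulo $q$. Let $P_0$ be the monic polynomial whose simple roots are the numbers $e^{\pm2i\pi(j^2-1)/q}$, $j\geq1$. It is real, $P_0(0)\neq0$, and its degree $d$ is at most $2(2/3)^\iota q$. For $b\in\R$, set
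\[
\sum_{r=0}^{2d}\alpha_rX^r=P_0(X)(1+bX^d),\qquad t_r=\frac T8+\frac{2r}{\pi q}.
\]
For large $\iota$, all the $t_r$ lie in $(0,T/4)$. The sums vanish because $e^{i\omega_jt_r}=e^{i\omega_jT/8}(e^{2i\pi(j^2-1)/q})^r$. Finally, $\Gamma$ is a polynomial in $b$ whose derivative at $0$ is $3P_0(0)e^{i\kappa t_d}\neq0$. So $\Gamma\neq0$ for some $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $s-1/p<2n-4$ and $k=4n$. Recall that $m\geq2n+1\geq5$, so $\BB=0$. Since $s<2n-3\leq4n-7$, we can choose $\sigma>0$ with
\begin{equation}\label{sigma}
\sigma<2n-\frac72,\qquad\sigma>s+\frac12-\frac1p,\qquad2\sigma>s.
\end{equation}
We let $\tau\to0$ and set $\eps=\tau^\sigma$.

\step{Step 1: The profile.} There is a real $g\in C_c^\infty(\R)$ with $\gamma_0:=\int(g^{(n-1)})^2g^{(n-2)}\neq0$. Indeed, $g^{(n-2)}$ may be any test function whose moments of order less than $n-2$ vanish. Take $h\geq0$ nonzero in $C_c^\infty(-1,0)$, and $\phi_l\in C_c^\infty(1,2)$ with $\int t^{l'}\phi_l=\delta_{ll'}$ for $0\leq l,l'<n-2$. Then
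\[
g^{(n-2)}(t)=h(t)-\sum_{0\leq l<n-2}\Big(\int x^lh(x)\,dx\Big)\Lambda^{-1-l}\phi_l(t/\Lambda)
\]
is admissible and gives $\gamma_0=\int h'^2h+\O(\Lambda^{-4})$, which is positive for large $\Lambda$.

\step{Step 2: The main control.} Let $s_1=0$, and choose $s_2\in(T/2,3T/4)$ with $e^{i\kappa s_2}\notin\R$. For $|\zeta|\leq1$, the relation
\[
iC_K\gamma_0\Gamma e^{-i\kappa T}\big(x_1^3+x_2^3e^{i\kappa s_2}\big)=\zeta
\]
defines real numbers $x_1,x_2$ that depend continuously on $\zeta$. Set
\[
v(t)=v^\zeta(t)=\eps\tau^{-1/2}\sum_{l=1,2}\sum_rx_l\,\alpha_r\,g^{(n)}\Big(\frac{t-t_r-s_l}\tau\Big).
\]
By Lemma \ref{comb}, $\LL v=0$. For small $\tau$, the bumps have disjoint supports in $(0,T)$, and so do their first $n$ primitives. Hence, uniformly in $\zeta$,
\begin{equation}\label{vsize}
\|v_l\|\leq C\eps\tau^l\quad(l\leq n),\qquad iC_K\int_0^Tv_1^2v_2e^{i\kappa(t-T)}dt=\zeta_0(\zeta+\O(\tau)),\quad\text{where }\zeta_0=\eps^3\tau^{7/2}.
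\end{equation}

\step{Step 3: The correction.} For states $f$ and controls $u$, define
\[
\|f\|_*=\tau^{-2}\|f\|_{X^{-2}}+\tau^k\|f\|_{X^k},\qquad\|u\|_*=\tau^{-2}\|u\|_{H^{-2}}+\tau^k\|u\|_{H^k}.
\]
By interpolation, $\|u\|_{H^r}\leq\tau^{-r}\|u\|_*$ for $-2\leq r\leq k$. Scaling and Lemmas \ref{tame} and \ref{inverse} then give, with constants independent of $\tau$,
\[
\|v\|_*\leq C\eps,\qquad\|Rf\|_*\leq C\|f\|_*,\qquad\|N(u)\|_*\leq C\|u\|_*^2\quad\text{if }\|u\|_*\leq c_0.
\]
So there is $C_1>0$ such that, for small $\tau$, the conditions $\|f\|_*\leq\rho:=C_1\eps^2$ and $u=v+Rf$ imply $\|u\|\leq C\eps\leq c_0$ and $\|N(u)\|_*\leq\rho/2$. Moreover, $D\leq\|f\|+\|N(u)\|\leq C\eps^2\tau^2$.

\step{Step 4: The lost direction.} Let $W=Rf$. By \eqref{dual}, $\|W_1\|\leq C\eps^2\tau$ and $\|W_n\|\leq C\|W_2\|\leq C\eps^2\tau^2$. Since $\|W_2\|_{L^\infty}^2\leq2\|W_1\|\,\|W_2\|$, we get $\|W_2\|_{L^\infty}\leq C\eps^2\tau^{3/2}$. Likewise, $\|v_2\|_{L^\infty}\leq C\eps\tau^{3/2}$. Therefore
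\begin{gather*}
\int_0^T|u_1^2u_2-v_1^2v_2|\leq C\eps^4\tau^{7/2},\qquad\|u_1\|^2\|u_2\|\leq C\eps^3\tau^4,\\
\|u_n\|^2+\|u_1\|^4+D^2\leq C(\eps^2\tau^{2n}+\eps^4\tau^4).
\end{gather*}
Corollary \ref{main} and \eqref{vsize} give
\[
\ps{N(u)}{\ph_K}=\zeta_0\Big(\zeta+\O\big(\eps+\tau^{1/2}+\tau^{2n-7/2-\sigma}\big)\Big).
\]
By \eqref{sigma}, Proposition \ref{fixed} applies for all small $\tau$.

\step{Step 5: The size of the control.} By scaling, $\|v\|_{W^{s,p}}\leq C\tau^{\sigma-s-1/2+1/p}$. By \eqref{sigma}, there is $s'$ with $s+\max(0,\frac12-\frac1p)<s'<2\sigma$. Then $\|W\|_{W^{s,p}}\leq C\|W\|_{H^{s'}}\leq C\tau^{2\sigma-s'}$. Both bounds tend to $0$ with $\tau$, so the system is $W^{s,p}$-STLC, with targets in $H^{m+8n}_{(0)}$.
\end{proof}

\subsection{Motion by a resonant quadratic term}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $n=(m-1)/2$, assume $A^1_K=\dots=A^n_K=0$, and set $d_j=\nu_j^nc_j$. By Remark \ref{remH}, $|d_j|$ is comparable to $j^{-2}$ for large $j$. For a real $F\in C_c^\infty(0,T)$, applying \eqref{rec} $n$ times gives
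\[
\mathfrak q(F^{(n+1)})=-\sum_jd_jI_j(F').
\]

\step{Step 1: The envelope.} Choose real $G_1,G_2\in C_c^\infty(0,T)$, with disjoint supports, such that $M(G_1)$ and $M(G_2)$ are $\R$-linearly independent. Two suitable translates of a narrow bump will do, since $\kappa\neq0$. For $|\zeta|\leq1$, write $\zeta=-i(x_1M(G_1)+x_2M(G_2))$ with $x_1,x_2$ real, and set
\[
G(t)=\sum_{l=1,2}|x_l|^{1/2}G_l(t)e^{i(\sign(x_l)-\kappa/2)t}.
\]
Then $G$ depends continuously on $\zeta$ in every $C^r$, and an integration by parts gives $\int_0^T\overline{G'}Ge^{i\kappa(t-T)}dt=\zeta$.

\step{Step 2: Resonance.} For a large integer $J$, let $F=\Re(G'e^{-i\omega_Jt})$ and $v=F^{(n+1)}$. The estimates below are uniform in $\zeta$. One integration by parts gives
\[
h_J[F]=\tfrac12e^{-i\omega_Jt}G+\O(J^{-2}),\qquad|h_j[F]|+J^{-2}|h_j[F']|\leq\frac C{|j^2-J^2|}\quad(j\neq J).
\]
In particular, $I_J(F)=\zeta/4+\O(J^{-2})$. The indices $j>2J$ contribute $\O(J^4\sum_{j>2J}j^{-4})=\O(J)$ to $\mathfrak q(v)$. For $j\leq2J$, \eqref{rec} gives $d_jI_j(F')=d_j\nu_jI_j(F)+\O(1)$, and $|d_j\nu_jI_j(F)|\leq CJ/|j-J|$ if $j\neq J$. Hence
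\[
\mathfrak q(v)=\zeta_1\zeta+\O(J\log J),\qquad\text{where }\zeta_1=-\tfrac14d_J\nu_J\text{ satisfies }|\zeta_1|\geq cJ^2.
\]
Since $\int G'=0$, repeated integrations by parts give $|\int Fe^{i\omega_jt}dt|\leq C_r(j+J)^{-r}$ for all $r$ and all $j$, including $j=J$. So $\|\LL v\|_{X^k}$ decays faster than any power of $J$, while $\|v\|=\O(J^{2n+2})$. The quadratic form $\mathfrak q$ is bounded on $L^2$. We can therefore fix $J$ such that the controls $\tilde v^\zeta=v-R\LL v$ satisfy
\[
\LL\tilde v^\zeta=0,\qquad|\mathfrak q(\tilde v^\zeta)-\zeta_1\zeta|\leq|\zeta_1|/4.
\]

\step{Step 3: Conclusion.} Let $u=\eps\tilde v^\zeta+Rf$ with $\|f\|_{X^k}\leq\rho:=\eps^{3/2}$. Then $\|u\|_{H^k}\leq C\eps$, and Lemma \ref{tame} gives
\[
\|N(u)\|_{X^k}\leq C\eps^2,\qquad\ps{N(u)}{\ph_K}=\eps^2\mathfrak q(\tilde v^\zeta)+\O(\eps^{5/2}).
\]
For all small $\eps$, Proposition \ref{fixed} applies with $\zeta_0=\eps^2\zeta_1$. The system is thus $H^k$-STLC, with targets in $H^{m+2k}_{(0)}$.
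\end{proof}

\appendix
\section{Existence of $\mu$ satisfying the hypotheses}\label{app}
As in the appendices of \cite{B23,B24}, we add up functions with disjoint supports.

\begin{prop}
Let $K\geq2$, let $m\geq3$ be odd, and let $1\leq n\leq\frac{m+1}2$. There is $\mu\in C^\infty([0,1])$ satisfying (H3)$_{K,m}$, $C_K\neq0$ and $A^l_K=0$ for $l<n$. If $n\leq\frac{m-1}2$, one can also require $A^n_K\neq0$, so that (H2)$_{K,n}$ holds.
\end{prop}

\begin{proof}
We regard $a_j$, $A^l_K$ and $C_K$ as functions of $\mu$. Since $(\omega_j-\kappa/2)\nu_j^{l-1}$ is a monic polynomial of degree $2l-1$ in $\lambda_j$, there are constants $\gamma_{l,r}$ such that
\[
A^l_K(\mu)=\sum_{r=0}^{2l-1}\gamma_{l,r}\int_0^1(\mu\ph_1)^{(r)}(\mu\ph_K)^{(r)},\qquad\gamma_{l,2l-1}=1.
\]
This holds for all $l$ if $\mu\in C_c^\infty(0,1)$, and for $l\leq\frac{m-1}2$ if $\mu$ satisfies the boundary conditions of (H3)$_{K,m}$. So all our coefficients are additive on functions with disjoint supports.

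Let $\Phi=\ph_1\ph_K$. Call an open subset of $(0,1)$ \emph{admissible} if $\Phi$ takes both signs on it. Such a set contains any finite number of admissible sets with disjoint closures.

\step{Step 1: For every admissible set $U$ and every $l\geq1$, there are $f_l^\pm\in C_c^\infty(U)$ with $a_K=A^1_K=\dots=A^{l-1}_K=0$ and $A^l_K=\pm1$.}
Suppose that this is known up to the index $l\geq0$, and choose $f_1^\pm,\dots,f_l^\pm$ in disjoint admissible subsets of $U$. By solving a triangular system, we can give $(A^1_K,\dots,A^l_K)$ any value $\xi\in\R^l$ with a function
\begin{equation}\label{tri}
f=\sum_{r\leq l}|t_r|^{1/2}f_r^{\sign t_r},\qquad|t|\leq C|\xi|.
\end{equation}
This function satisfies $a_K(f)=0$ and $A_K^{l+1}(f)=\O(|\xi|)$.

In a further disjoint admissible subset, pick $x_0$ with $\Phi(x_0)$ of the desired sign. For a nonzero test function $g$, set
\[
g_\tau=\Phi^{-1}\partial_x\big[\tau^{2l+3/2}g((x-x_0)/\tau)\big].
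\]
Then $a_K(g_\tau)=0$. As $\tau\to0$, we have $A^r_K(g_\tau)\to0$ for $r\leq l$, and $A^{l+1}_K(g_\tau)\to\|g^{(2l+2)}\|^2_{L^2(\R)}/\Phi(x_0)$. Cancel $A^1_K,\dots,A^l_K$ by adding a function \eqref{tri}, and normalize. This gives $f^\pm_{l+1}$.

By \eqref{tri}, we can now prescribe finitely many coefficients $A^l_K$, with $a_K=0$, in any admissible set.

\step{Step 2: The high modes.} Take a smooth function equal to $x^{m-2}$ near $0$, supported in a small neighborhood of $0$, and with $a_K=0$. Add a function from Step 1 with disjoint support, so that the sum $\mu_0$ satisfies $A^l_K=0$ for $l<n$, and $A^n_K=1$ if $n\leq\frac{m-1}2$. We may leave an admissible set $U$ outside the support of $\mu_0$. By \eqref{asym}, there are $c>0$ and $j_0$ such that $|a_j(\mu_0)|\geq cj^{-m}$ for $j>j_0$.

\step{Step 3: The remaining conditions.} Let $\Lambda$ be $C_K$, or one of the $a_j$ with $j\leq j_0$ and $j\neq K$. Every open set supports a test function $f$ with $a_K(f)=0$ and $\Lambda(f)\neq0$. For $\Lambda=a_j$, this holds because $\ph_j$ and $\ph_K$ are linearly independent on every interval. For $\Lambda=C_K$, we have $C_K(f)=\frac43\int f'^3\Phi'$. Take $f=\Phi^{-1}\partial_x[g((x-x_0)/\tau)]$ with $\Phi(x_0)\Phi'(x_0)\neq0$, $\int(g'')^3\neq0$ and $\tau$ small. Such a $g$ is obtained by the moment correction used in the proof of Theorem \ref{thmB}.

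Step 1 provides $\tilde f$, with support disjoint from that of $f$, such that $a_K(\tilde f)=0$ and $A^l_K(\tilde f)=-A^l_K(f)$ for $l\leq n$. Since $\Lambda$ is odd, one of the two functions $\tilde f\pm f$ has $\Lambda\neq0$. Call it $e_\Lambda$. It satisfies $a_K=A^1_K=\dots=A^n_K=0$.

Choose the finitely many $e_\Lambda$ with disjoint supports in $U$, and set $\mu=\mu_0+\sum t_\Lambda e_\Lambda$. The conditions on $a_K$ and on the $A^l_K$ are preserved. Since $a_j(e_\Lambda)=\O(j^{-m})$, the lower bound for $j>j_0$ persists for small $t$. Each $\Lambda(\mu)$ is a nonzero polynomial in $t$, so any small $t$ outside their zero sets gives the required $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL10} K.~Beauchard and C.~Laurent. Local controllability of 1D linear and nonlinear Schr\"odinger equations with bilinear control. \emph{J. Math. Pures Appl.}, 94(5):520--554, 2010.

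\bibitem{BM18} K.~Beauchard and F.~Marbach. Quadratic obstructions to small-time local controllability for scalar-input systems. \emph{J. Differential Equations}, 264(5), 2018.

\bibitem{BM22} K.~Beauchard and F.~Marbach. A unified approach of obstructions to small-time local controllability for scalar-input systems. arXiv:2205.14114.

\bibitem{BMP} K.~Beauchard, F.~Marbach and T.~Perrin. Small-time local control of a Schr\"odinger equation: a negative and a positive quadratic result. arXiv:2501.03882.

\bibitem{BM14} K.~Beauchard and M.~Morancey. Local controllability of 1D Schr\"odinger equations with bilinear control and minimal time. \emph{Math. Control Relat. Fields}, 4(2):125--160, 2014.

\bibitem{B21} M.~Bournissou. Local controllability of the bilinear 1D Schr\"odinger equation with simultaneous estimates. \emph{Math. Control Relat. Fields}, 2023. arXiv:2107.08817.

\bibitem{B23} M.~Bournissou. Quadratic behaviors of the 1D linear Schr\"odinger equation with bilinear control. \emph{J. Differential Equations}, 351:324--360, 2023. arXiv:2111.01476.

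\bibitem{B24} M.~Bournissou. Small-time local controllability of the bilinear Schr\"odinger equation with a nonlinear competition. \emph{ESAIM Control Optim. Calc. Var.}, 30, Paper No.~2, 2024. arXiv:2203.03955.

\bibitem{C06} J.-M.~Coron. On the small-time local controllability of a quantum particle in a moving one-dimensional infinite square potential well. \emph{C. R. Math. Acad. Sci. Paris}, 342(2):103--108, 2006.

\bibitem{D26} C.~Demeter. Sharp $\Lambda(4)$ for squares. arXiv:2612.12411.

\bibitem{G25} T.~Gherdaoui. Quadratic obstructions to small-time local controllability for the multi-input bilinear Schr\"odinger equation. arXiv:2502.14999.

\bibitem{H89} A.~Haraux. S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire. \emph{J. Math. Pures Appl.}, 68:457--465, 1989.

\bibitem{H72} L.~I.~Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.}, 36:505--510, 1972.

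\bibitem{K87} M.~Kawski. A necessary condition for local controllability. \emph{Contemp. Math.}, 68:143--155, 1987.

\bibitem{T83} H.~Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
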